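# Exponentially Convergent Chebyshev Templates For Black Hole Binary Inspirals Of Any Total Mass.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Re-summed post-Newtonian (PN) templates are normally tested numerically, at a few orders and for a few masses. Here we construct a family of adiabatic Chebyshev templates and prove how fast it converges. Our target is Porter's fiducial waveform, which combines the exact test-mass energy and flux with the mass ratio dependent PN terms. A template uses the ordinary PN coefficients of the total flux through $v^N$, compressed into one Chebyshev series of degree $n$ in a variable that behaves like $\ln\ln(1/v)$. For reduced mass ratio $\eta$, its mismatch is at most $C\eta^{-2}(\ln n)^2[e^{-2y_0N}+e^{-(2\pi-o(1))n/\ln n}]$. The constants $C,y_0>0$ are independent of the total mass and of the detector noise. By contrast, the flux model based on Chebyshev polynomials in $v$ converges at best algebraically when all masses are allowed. The proof shows that the exact flux, summed over all multipoles, is bounded and holomorphic on a wide region of the Riemann surface of $\ln v$. Convergence of the PN series is not assumed. We do not evaluate the constants.

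## I. Introduction

The inspiral of a black hole binary is found by correlating detector data with theoretical templates. A light system, or one with very unequal masses, spends many cycles in band. A small error in the rate of energy loss then builds up into a large error in phase. We therefore need to know how the accuracy of a template grows with the information put into it.

Most of the analytic information comes from the PN expansion in the orbital velocity $v$. For comparable masses the flux is known through 4.5-PN order [1]. For a test mass, black hole perturbation theory has supplied many more terms [2, 3]. Near the last stable orbit (LSO) the partial sums approach numerical results irregularly [4].

Several re-summations address this problem. Damour, Iyer and Sathyaprakash used Padé approximants [5]. Porter rewrote the energy and flux in shifted Chebyshev polynomials [6, 7], and found fitting factors above 0.99 against a fiducial waveform for six binaries [7]. His coefficients are computed from the 3.5-PN series, so that sequence ends on a re-summed 3.5-PN flux rather than on the exact one. Chebyshev interpolants of numerical fluxes are now used for extreme mass ratios [8].

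Other methods factorize each multipole [9–11]. The most accurate that we know is due to Parra-Martinez and Zhou [12]. They computed the modes $\ell=m=2,\dots,5$ to 500-PN order, located numerically where the series stop converging, and re-summed beyond that point. The evidence in all these works is numerical, and none of them proves an error bound for the total flux.

In this paper we give templates with such a bound. For the fiducial waveform of Ref. [7], put $\lambda=\ln[1/(\eta^2\varepsilon)]$. We prove that a fitting factor of at least $1-\varepsilon$ is reached with

$$N=O(\lambda),\qquad n=\Big(\frac1{2\pi}+o(1)\Big)\lambda\ln\lambda ,$$

where $v^N$ is the highest PN order used and $n$ is the Chebyshev degree. The same coefficients serve for every total mass and every noise curve.

Our tools have several precedents. Power-logarithmic series on such domains were controlled by Il'yashenko with the Phragmén–Lindelöf principle [13]. Our summation formula is of Carleman type [14], and is related to summation by conformal maps [15]. Nakatsukasa and Trefethen showed that continuation around a branch point permits approximation at the rate $e^{-cn/\ln n}$ [16]. We also use complex scaling [17] and the monodromy of the radial equation [18]. The new ingredient is an estimate of the radiated amplitudes that is uniform in the multipole order and in the sheet of $\ln v$.

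### A. Organization of the Paper.

Sec. II sets up the waveform and the exact flux. Sec. III continues the flux to complex velocity. In Sec. IV we sum the PN series, build the Chebyshev flux, and compare it with expansions in $v$. Sec. V bounds the fitting factor. Sec. VI treats Cauchy convergence, the LSO and the signal-to-noise ratio.

## II. The Gravitational Waveform.

We use geometric units. A binary of total mass $M$ radiates at frequency $f=v^3/\pi M$. Signals and templates are restricted waveforms in the stationary phase approximation [19],

$$\tilde h(f)=\mathcal A\,v\sqrt{\frac{|E'(v)|}{F(v)}}\;e^{i\Psi},\qquad 
\Psi=2\pi ft_0-\phi_0-\frac\pi4+2\int_v^{v_{lso}}(v^3-w^3)\frac{E'(w)}{F(w)}\,dw .\tag{1}$$

Here $E$ is the binding energy per unit mass, $F$ is the flux, and $\mathcal A$ is a constant. As in Ref. [7], we end the waveform at $v_{lso}=1/\sqrt6$ and take the fiducial signal to be given by

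$$E_X'=-\eta v\left[\frac{1-6v^2}{(1-3v^2)^{3/2}}+Q(v,\eta)\right],\qquad F_X=\frac{32}5\eta^2v^{10}\big[\hat F(v)+P(v,\eta)\big].\tag{2}$$

The function $\hat F$ is the exact Newton-normalized flux to infinity of a test mass on a circular Schwarzschild orbit. The bounded functions $P$ and $Q$ collect the $\eta$ dependent PN terms, and their precise form will not matter. We assume that Eqn (2) describes an inspiral for the mass ratios considered. This means that $E_X'<0$ and $\hat F+P\ge F_*>0$ for $0<v<v_{lso}$. The results of Secs. III and IV concern $\hat F$ alone and need no such assumption.

To define $\hat F$, set $M=1$ and write

$$\beta=1-2/r,\qquad U=\beta/r^2,\qquad L=\ell(\ell+1),\qquad r_*=r+2\ln(r/2-1).$$

The Regge–Wheeler equation is

$$\frac{d^2X}{dr_*^2}=\big[U(L-6/r)-\omega^2\big]X .\tag{3}$$

We need two of its solutions [20].

- $X^{in}$ is $(r-2)^{-2i\omega}$ times a function holomorphic at $r=2$. It is single-valued and meromorphic in $\omega$. At a pole we rescale it by a power of the distance to the pole, so that it becomes a nonzero holomorphic family.
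- $X^{up}\sim e^{i\omega r}(\omega r/\ell)^{2i\omega}$ as $\omega r\to\infty$ with $-\pi<\arg(\omega r)<2\pi$. As a function of $\rho=\omega r$ and $\omega$, it is holomorphic and single-valued in $\omega$. It continues in $\rho$ to the logarithmic cover of $|\rho|>2|\omega|$.

With $W=X^{in}\partial_{r_*}X^{up}-X^{up}\partial_{r_*}X^{in}$, we define the vector

$$G_\ell(r,\omega)=\frac{2i\omega}{W}\,\big(X^{in},\ r\,\partial_rX^{in}\big),\tag{4}$$

which does not depend on the normalization of $X^{in}$. For $\omega>0$, $W/2i\omega$ is the incident amplitude $A^{in}$ up to a phase. It is nonzero by flux conservation.

We use the flux formula of Ref. [2], Eqns (8), (10), (12), (15) and (18). At $r=v^{-2}$ and $\omega=mv^3$ it reads $F=\eta^2\sum_{\ell\ge2}\sum_{m=1}^\ell|Z_{\ell m}|^2/2\pi\omega^2$, where

$$Z_{\ell m}=\frac{\omega\,(A_0R+A_1rR'+A_2r^2R'')}{r^2\,[L(L-2)-12i\omega]\,A^{in}},\qquad R=r^2\beta(\partial_{r_*}+i\omega)\beta^{-1}(\partial_{r_*}+i\omega)(rX^{in}).$$

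The $A_i$ are polynomials of fixed degree in $v$, $1/\beta$ and $(1-3v^2)^{-1/2}$, with coefficients bounded by a power of $\ell$. The square bracket does not vanish for $|\omega|\le\ell/\sqrt{27}$. Removing the higher derivatives with Eqn (3) gives

$$\hat F=\sum_{\ell\ge2}\sum_{m=1}^\ell|z_{\ell m}|^2,\qquad z_{\ell m}=v^{-3}\,p_{\ell m}(v)\cdot G_\ell(v^{-2},mv^3).\tag{5}$$

The vector $p_{\ell m}$ is holomorphic for $|v|<1/\sqrt3$. On each smaller disc it is bounded by a fixed power of $\ell$. These are the only properties of the source that we need.

Below, $C$ and $c$ denote positive constants that may change from line to line. Unless indicated, they do not depend on $\ell,m,n,N,M$ or $\eta$.

## III. The Flux Function At Complex Velocity.

We denote the PN partial sums by

$$S_N(v)=\sum_{j=0}^N\sum_{k=0}^jc_{jk}\,v^j\ln^kv .$$

**Theorem 1.** *Let $0<v_1<1/\sqrt3$. There is $c_D>0$ such that $\hat F$ extends to a bounded holomorphic function of $x=\ln v$ on*

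$$\mathcal D=\{\operatorname{Re}x\le\ln v_1,\quad|\operatorname{Im}x|\le c_D\,e^{-2\operatorname{Re}x}\}.$$

*For each $N$, $\hat F=S_N+O(v^{N+1/2})$ as $v\to0^+$.*

The flux can thus be continued about $|v|^{-2}$ times around the origin without meeting a pole of any multipole. The proof occupies the rest of this section.

### A. Dominant Solutions.

**Lemma 1.** *Let $a\ne0$ solve $da/dt=[\operatorname{diag}(\mu_1,\mu_2)+\mathsf E]a$ for real $t$. Suppose that $|\mathsf E_{ij}|\le\epsilon(t)$ and $\gamma\equiv\operatorname{Re}(\mu_1-\mu_2)\ge100\epsilon>0$. If $\zeta=a_2/a_1$ satisfies $|\zeta(t_0)|\le1$, then for $t\ge t_0$*

$$|\zeta|\le\max\Big\{\tfrac1{10},\ |\zeta(t_0)|\,e^{-\frac12\int_{t_0}^t\gamma}\Big\},\qquad\Big|\frac{d\ln a_1}{dt}-\mu_1\Big|\le2\epsilon .$$

*Proof.* The Riccati equation for $\zeta$ gives $d|\zeta|/dt\le-\gamma|\zeta|+\epsilon(1+|\zeta|)^2$. This is at most $-\gamma|\zeta|/2$ when $1/10\le|\zeta|\le1$. The second bound follows from the equation for $a_1$. ∎

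### B. Low Frequencies.

Put $r=1+\cosh\xi$, so that $\partial_{r_*}=\sqrt U\,\partial_\xi$. For large $r$ we have $\xi=\ln2r+O(1/r)$. Eqn (3) becomes

$$X_{\xi\xi}+\frac{3-r}{\sinh\xi}X_\xi=\Big(L-\frac6r-\frac{\omega^2}U\Big)X .$$

The combinations $u_+=\ell X+X_\xi$ and $u_-=(\ell+1)X-X_\xi$ then obey

$$\frac{du}{d\xi}=\big[\operatorname{diag}(\ell+1,-\ell)+\mathsf E\big]u,\qquad|\mathsf E_{ij}|\le C\Big(\frac1{|r|}+\frac{|\omega r|^2}\ell\Big).\tag{6}$$

The bound holds for $\operatorname{Re}\xi\ge1$ and on the broken line $1\to i\to-1$. With $\zeta^{in}=u_-^{in}/u_+^{in}$ and $\zeta^{up}=u_+^{up}/u_-^{up}$, the Wronskian is

$$W=-\frac{\sqrt U}{2\ell+1}\,u_+^{in}u_-^{up}\,(1-\zeta^{in}\zeta^{up}).\tag{7}$$

We regard $r$ and $\omega$ as points of logarithmic covers, and define

$$\alpha=\frac1{|r|}+\frac{|\omega r|^2}{\ell^2}.$$

**Lemma 2.** *There are $\alpha_0,c_1>0$ with the following property. If $\ell\ge2$, $\alpha\le\alpha_0$ and $|\arg r|+|\arg\omega|\le c_1/\alpha$, then*

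$$|\zeta^{in}|,|\zeta^{up}|\le\frac1{10},\qquad|u_-^{up}|\ge\Big(\frac{\ell}{C|\omega r|}\Big)^{\ell},\qquad\|G_\ell\|\le\Big(\frac{C|\omega r|}\ell\Big)^{\ell+1}.\tag{8}$$

*Proof.* **Step 1: the ingoing solution near the black hole.** We find $R_0$ and $b_0>0$ such that $|\zeta^{in}|\le1/10$ at $r=R_0$ whenever $|\omega|\le b_0\ell$, for any phase of $\omega$.

First let $\ell\ge\ell_0$, where $\ell_0$ is a large absolute constant, and take $b_0\le1/4\pi$ small. Along the broken line, $r-2=2\sinh^2(\xi/2)$ circles the origin once. In the strip $|\operatorname{Im}\xi|<\pi$, $X^{in}$ is $[\sinh(\xi/2)]^{-4i\omega}$ times an even holomorphic function. Hence

$$X^{in}(-1)=e^{4\pi\omega}X^{in}(1),\qquad X^{in}_\xi(-1)=-e^{4\pi\omega}X^{in}_\xi(1).$$

Suppose that $|u_-|\ge|u_+|$ at $\xi=1$. These relations then give $|u_-(-1)|\le2e^{\ell}|u_-(1)|$. On the other hand, Lemma 1 applies along the line with $a_1=u_-$ and $t=-\operatorname{Re}\xi$. It gives $|u_-(-1)|\ge e^{1.9\ell}|u_-(1)|$, which is a contradiction.

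So $|\zeta^{in}|<1$ at $\xi=1$. Lemma 1 along the real axis now gives the claim for any large $R_0$, once $b_0R_0$ is small.

For the finitely many $\ell<\ell_0$, consider $\omega=0$. There $X^{in}\propto r^3\,{}_2F_1(2-\ell,\ell+3;5;r/2)$ is a polynomial of degree $\ell+1$, so $\zeta^{in}\to0$ as $r\to\infty$. We choose $R_0$ large, and then $b_0$ small by continuity in $\omega$.

**Step 2: the outgoing solution on a ray.** Put $\omega r=is$ with $s>0$, and restrict to $|r|=s/|\omega|$ larger than a suitable constant. The function $Y=-\beta\,\partial_s\ln X^{up}$ tends to 1 as $s\to\infty$ and obeys

$$Y'=\frac{Y^2-1}\beta-\frac{L-6/r}{s^2}.$$

We compare it with $\kappa=-X_0'/X_0$, where

$$X_0=\sqrt{\frac{2s}\pi}\,K_{\ell+1/2}(s)=e^{-s}\sum_{j=0}^\ell\frac{(\ell+j)!}{j!\,(\ell-j)!\,(2s)^j}$$

is the flat space solution. The positive coefficients show that $\kappa\ge1$ and that $\kappa$ decreases. Also $\kappa=\ell/s+K_{\ell-1/2}/K_{\ell+1/2}$. Therefore

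$$\kappa'=\kappa^2-1-L/s^2<0,\qquad\max(1,\ell/s)\le\kappa\le1+\ell/s .$$

The difference $D=Y-\kappa$ satisfies

$$D'=\frac{(2\kappa+D)D}\beta+\frac{2(\kappa^2-1)}{r-2}+\frac6{rs^2}.$$

The last two terms are bounded by $C\ell^2/(|r|s^2)$. Let $d(s)=K\ell^2/[\,|r|s(s+\ell)]$, with $K$ a large constant. This function decreases with $s$. It satisfies $d\le K\kappa/|r|$, and $\kappa d$ exceeds the bound on the last two terms.

For small $\epsilon>0$, it follows that $|D|$ strictly decreases in the direction of decreasing $s$ wherever $|D|=d+\epsilon$. Since $D\to0$ at infinity, $|D|$ never reaches $d+\epsilon$. Letting $\epsilon\to0$ gives $|D|\le d\le K\ell|\omega|/s^2$.

Integrating $Y$, we obtain

$$X^{up}=X_0\,\Big(\frac{i\beta s}\ell\Big)^{2i\omega}\exp\int_s^\infty\Big[\frac{2(\kappa-1)}{r-2}+\frac D\beta\Big]ds .$$

For $s\le\ell$ we have $|\omega|\ln(\ell/s)\le\ell/|r|$, so the last two factors have modulus $e^{O(\ell/|r|)}$. Moreover $X_0\ge e^{-s}(2\ell-1)!!\,s^{-\ell}$ and $X_\xi/X=-sY/\sqrt\beta$. Thus, for $s\le\ell$,

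$$|X^{up}|\ge\Big(\frac\ell{Cs}\Big)^\ell,\qquad\frac{X^{up}_\xi}{X^{up}}=-\ell\Big[1+O\Big(\frac s\ell+\frac1{|r|}\Big)\Big].$$

This proves the bounds on $\zeta^{up}$ and $u_-^{up}$ at points of the ray where $\alpha$ is small.

**Step 3: changing sheets.** Let $\xi$ correspond to the required point. Since $|\omega|/\ell\le\alpha^{3/2}$, Step 1 applies. Lemma 1 carries its conclusion along the real axis to $\operatorname{Re}\xi-1$. From there we follow the straight segment to $\xi$. For $X^{up}$ we follow the straight segment to $\xi$ from the point of the ray with real part $\operatorname{Re}\xi+1$.

We parametrize each segment by its real part, taken with the sign that makes the parameter increase. Then $\gamma=2\ell+1$. Each segment has length at most $C+c_1/\alpha$, so Eqn (6) gives $\epsilon\le C\ell(\alpha+c_1)$. Lemma 1 applies if $\alpha_0$ and $c_1$ are small. It preserves both bounds $|\zeta|\le1/10$, and shows that $|u_-^{up}|$ increases along its segment.

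Finally, Eqns (4) and (7) give $\|G_\ell\|\le C\ell|\omega r|/|u_-^{up}|$. Powers of $\ell$ can be absorbed in $C^\ell$, and Eqn (8) follows. ∎

### C. Finite Velocities.

**Lemma 3.** *Let $I\subset(0,1/\sqrt3)$ be a compact interval. On one complex neighbourhood of $I$, all the functions $G_\ell(v^{-2},mv^3)$ are holomorphic and bounded by $Ce^{-c\ell}$.*

*Proof.* First suppose that $m/\ell\le\mu_0$, with $\mu_0$ small. Lemma 2 at the fixed radius $2/\alpha_0$ gives $\|G_\ell\|\le(C\mu_0)^{\ell+1}$. By Gronwall's inequality, moving to $r=v^{-2}$ costs a factor $C^\ell$, with $C$ independent of $\mu_0$. This settles the case once $\mu_0$ is small enough.

Any finite set of modes is holomorphic near $I$, because $W\ne0$ at positive frequency. It remains to treat large $\ell$, with $b=\omega/\ell$ near a compact subinterval of $(0,1/\sqrt{27})$.

Let $r_*^0$ be the tortoise coordinate of $r=3$, where $U$ has its maximum $1/27$. The function $U(r_*)$ is bounded and holomorphic in a narrow double sector around the real axis with vertex $r_*^0$. It decays exponentially on the left and as $r_*^{-2}$ on the right. Put $U_0(t)=U(r_*^0+t)$. On the line $r_*=r_*^0+te^{i\theta}$, Cauchy's estimate in $\theta$ gives, uniformly in real $t$ and $b$,

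$$e^{2i\theta}(U-b^2)=(U_0-b^2)+i\theta\big[2(U_0-b^2)+tU_0'\big]+O(\theta^2).$$

We have $tU_0'<0$ for $t\ne0$, and $U_0(0)>b^2$. The square bracket is therefore at most $-c$ wherever $U_0-b^2$ is below a small positive constant. Elsewhere the real part of the expression is at least $c$.

So for every sufficiently small fixed $\theta>0$, the left hand side stays in a compact subset of $\mathbb C\setminus(-\infty,0]$. This remains true for nearby complex $b$. We may thus choose $q=\sqrt{U-b^2}$ with $\operatorname{Re}(e^{i\theta}q)\ge c$ on the whole line. At both ends $q\to-ib$.

The variables $a_\pm=X\pm\partial_{r_*}X/(\ell q)$ obey a system with diagonal part $\pm\ell e^{i\theta}q$ and error entries $O(|U|)$. These errors are integrable in $t$. The boundary conditions give $a_-^{in}/a_+^{in}\to0$ as $t\to-\infty$, and $a_+^{up}/a_-^{up}\to0$ as $t\to+\infty$. For large $\ell$ we apply Lemma 1 from each end. At $r=3$ this gives

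$$|W|\ge c\ell\,|a_+^{in}a_-^{up}|,\qquad\ln|a_-^{up}|=\ell\operatorname{Re}J(b)+O(1),$$

$$J(b)=\int_{r_*^0}^{\infty e^{i\theta}}(q+ib)\,dr_*+ib\,(r_*^0+2\ln2b).$$

The function $J$ is continuous in $b$. For real $b$, Cauchy's theorem lets us send $\theta\to0$. Then $\operatorname{Re}J=\int q\,dr_*$, taken from $r=3$ to the outer turning point $r_b$.

For $v\in I$ we have $b\le v^3$, and hence

$$U(v^{-2})-b^2\ge v^4(1-3v^2)\ge c .$$

The particle therefore lies between $3$ and $r_b$, uniformly away from $r_b$. Gronwall's inequality for $a_\pm^{in}$ along the segment from $3$ to $v^{-2}$ gives

$$\|G_\ell\|\le C\ell\,\exp\Big\{\ell\Big[\int_3^{v^{-2}}|q\,dr_*|-\operatorname{Re}J(b)\Big]\Big\}.$$

For real $v$ the bracket is $-\int_{v^{-2}}^{r_b}q\,dr_*\le-c$. By compactness it remains negative on a complex neighbourhood of $I$, uniformly for $m/\ell\in[\mu_0,1]$. ∎

### D. The Sum Over Multipoles.

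We can now prove Theorem 1. At $r=v^{-2}$ and $\omega=mv^3$,

$$\alpha\le2|v|^2,\qquad|\omega r|/\ell\le|v|,\qquad|\arg r|+|\arg\omega|=5|\operatorname{Im}x| .$$

Take $c_D\le c_1/10$ and $v_0$ small. On the part of $\mathcal D$ with $|v|\le v_0$, Lemma 2 and Eqn (5) give

$$|z_{\ell m}|\le C^\ell|v|^{\ell-2}.\tag{9}$$

After reducing $c_D$, Lemma 3 covers the rest of $\mathcal D$. So $\sum z_{\ell m}(x)\overline{z_{\ell m}(\bar x)}$ converges uniformly to a bounded holomorphic extension of $\hat F$.

For the PN expansion, fix $\ell$ and $m$. Let $\mathsf M(v)$ be the transfer matrix of Eqn (6) once around the circle $|r|=|v|^{-2}$, starting from $r=v^{-2}$. In the variable $rv^2$ the coefficients are holomorphic at $v=0$. There they reduce to the integer exponents $\ell+1$ and $-\ell$. Hence $\mathsf M=e^{2\pi i\mathsf B(v)}$, with $\mathsf B$ holomorphic and $\mathsf B(0)=0$.

Under $x\to x+2\pi i$, the point $\omega r$ turns once forwards and $r$ turns twice backwards. The vectors

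$$\tilde u^{up}=e^{-x\mathsf B}u^{up},\qquad\tilde u^{in}=e^{2x\mathsf B}u^{in}$$

are therefore single-valued in $v$. On $|\operatorname{Im}x|\le\pi$ we have $x\mathsf B\to0$ as $v\to0$. By Lemma 2, the ratios $\tilde u_-^{in}/\tilde u_+^{in}$ and $\tilde u_+^{up}/\tilde u_-^{up}$ are at most $1/5$ in modulus for small $v$, and $v^{-\ell}/\tilde u_-^{up}$ is bounded. All three quantities thus have removable singularities at $v=0$.

Since $x\mathsf B=(v\ln v)\,\mathsf B/v$, Eqns (4), (5) and (7) give

$$z_{\ell m}=v^{\ell-2}\,\Phi_{\ell m}(v,\,v\ln v),$$

with $\Phi_{\ell m}$ holomorphic near the origin. By Eqn (9), finitely many modes determine $\hat F$ to any given order in $v$. This proves the expansion. As asymptotic expansions are unique, the $c_{jk}$ are the usual PN coefficients. ∎

## IV. The Chebyshev Approximation To The Flux.

### A. Summing The Post-Newtonian Series.

Fix $v_{lso}<v_1<1/\sqrt3$. Choose $0<\delta\le1/2$ so small that $e^{-1/\delta}+\tan(\pi\delta/2)\le c_D$. For $\operatorname{Re}s\ge0$ define

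$$\ln v(s)=\ln v_1-s-s^\delta/\delta .\tag{10}$$

Each real velocity in $(0,v_1)$ equals $v(y)$ for exactly one $y>0$. We write $y_0$ for the value at the LSO, so that the inspiral corresponds to $y\ge y_0$. Note that $0<y_0<1$.

**Lemma 4.** *Eqn (10) maps the half-plane $\operatorname{Re}s\ge0$ into $\mathcal D$. On this half-plane,*

$$|(\hat F-S_N)(v(s))|\le C_N\,e^{-(N+1/2)\operatorname{Re}s}.\tag{11}$$

*Proof.* Let $H=\operatorname{Re}(s+s^\delta/\delta)$, so that $H\ge|s|^\delta/2\delta$. Then $\ln|s|\le(|s|^\delta-1)/\delta\le2H-1/\delta$. It follows that

$$|\operatorname{Im}\ln v(s)|\le|s|+H\tan(\pi\delta/2)\le c_De^{2H}\le c_D|v(s)|^{-2},$$

which is the first claim.

Both $\hat F(v(s))$ and $S_N(v(s))$ are bounded on the half-plane. Hence $e^{(N+1/2)s}(\hat F-S_N)$ has exponential type and is bounded on the imaginary axis. By Theorem 1 it is also bounded on the positive real axis. The Phragmén–Lindelöf principle bounds it in each of the two quadrants. ∎

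For $v=v(y)$ and any $\sigma>y$, we define the summed flux by

$$\hat F_N(v)=\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma}S_N(v(s))\,\mathcal K(s)\,\frac{ds}{s-y},\qquad\mathcal K(s)=e^{N(s-y)-(s^\delta-y^\delta)/\delta}.\tag{12}$$

The integral converges absolutely and does not depend on $\sigma$.

Eqn (12) is a finite linear combination of PN coefficients. Let $g_\nu$ be the one-sided stable probability density with Laplace transform $e^{-\nu s^\delta/\delta}$ [21]. Inverting the Laplace transform of each power of $v$ gives

$$\hat F_N=\sum_{j\le N}\sum_{k\le j}c_{jk}\,\partial_\nu^k\big[v^\nu w_N(\nu)\big]_{\nu=j},\qquad 
w_N(\nu)=e^{(\nu+1)y^\delta/\delta}\int_0^{\max(N-\nu,0)}e^{-yt}g_{\nu+1}(t)\,dt .$$

The weights $w_N$ lie between 0 and 1, and the derivatives are taken at fixed $v$ and $y$.

**Theorem 2.** *For all $N\ge1$ and $0<v<v_1$,*

$$|\hat F-\hat F_N|\le\frac{C_\delta}y\,e^{-Ny+y^\delta/\delta},\qquad C_\delta=\frac{(2\delta)^{1/\delta}\,\Gamma(1+1/\delta)}{\pi}\,\sup_{\mathcal D}|\hat F| .\tag{13}$$

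*Proof.* Replace $S_N$ by $\hat F-S_N$ in Eqn (12). The resulting integral is independent of $\sigma$, and by Eqn (11) it is $O(e^{-\sigma/2})$. It therefore vanishes. So Eqn (12) also holds with $\hat F$ in place of $S_N$.

Now move the contour to $\operatorname{Re}s=0$. The residue at $s=y$ is $\hat F(v)$. On the new contour $s=it$, we have $|s-y|\ge y$ and

$$|\mathcal K|\le e^{-Ny+y^\delta/\delta}\,e^{-|t|^\delta/2\delta}.$$

Integrating over $t$ gives Eqn (13). ∎

Since $y^\delta/\delta\le y+1/\delta$, throughout the inspiral we have

$$|\hat F-\hat F_N|\le Ce^{-(N-1)y},\qquad y\ge y_0 .\tag{14}$$

The convergence in the PN order is thus exponential, all the way to the LSO.

No method that uses only $S_N$ and the properties in Theorem 1 can converge faster than exponentially. Indeed, $\hat F+v^{N+1}$ has the same properties and the same $S_N$. Any such method must err by at least $v^{N+1}/2$ on one of the two functions. At small velocity our rate $y=(1-o(1))\ln(1/v)$ matches this limit.

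The value of $c_D$ need not be known to obtain a convergent scheme. Eqn (10) gives $y_0\ge[\frac\delta2\ln(v_1/v_{lso})]^{1/\delta}$. With the explicit choice $\delta=1/\ln\ln N$, Eqn (13) applies for all large $N$ and gives a uniform error $\exp(-N^{1-o(1)})$. In what follows we keep $\delta$ fixed.

### B. The Shifted Chebyshev Series.

We keep the 3.5-PN sum $S_7$ and approximate the scaled remainder. For $N\ge8$, let

$$\mathcal R=e^{7y}(\hat F-S_7),\qquad\mathcal R_N=e^{7y}(\hat F_N-S_7).$$

For $n\ge2$, put $\Lambda_n=\ln(n/y_0)$. On $y_0\le y\le n$ we define the shifted polynomials

$$T_k^*(v)=T_k\Big(\frac{2\ln(y/y_0)}{\Lambda_n}-1\Big).$$

Choose the coefficients $\mathcal F_k$ so that $\sum_{k=0}^n\mathcal F_kT_k^*$ interpolates $\mathcal R_N$ at the $n+1$ extreme points of $T_n^*$. The template flux is

$$\hat F_{n,N}=\begin{cases}S_7+e^{-7y}\displaystyle\sum_{k=0}^n\mathcal F_kT_k^*(v),&y_0\le y\le n,\\[2mm] S_7,&y>n.\end{cases}\tag{15}$$

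Neither the polynomials nor the coefficients depend on the masses.

**Theorem 3.** *Let $\ln\rho_n=\operatorname{arsinh}(\pi/\Lambda_n)=(\pi+o(1))/\ln n$. For $0<v\le v_{lso}$,*

$$|\hat F-\hat F_{n,N}|\le C\,\varepsilon_{n,N}\,v^6,\qquad\varepsilon_{n,N}=\big(\rho_n^{-n}+e^{-y_0N}\big)\ln n .\tag{16}$$

*Proof.* We use two standard facts about degree $n$ interpolation at these points [22, Theorems 8.2 and 15.2]. If a function is holomorphic and bounded by $K$ inside the ellipse with foci $\pm1$ and semi-axis sum $\rho$, the error is at most $4K\rho^{-n}/(\rho-1)$. The interpolation operator has sup norm at most $1+(2/\pi)\ln(n+1)$.

By Eqn (11) with $N=7$, we have $|\mathcal R|\le Ce^{-\operatorname{Re}y/2}$ for $\operatorname{Re}y>0$. So $\mathcal R$ is bounded and holomorphic in the strip $|\operatorname{Im}\ln y|<\pi/2$. In the Chebyshev variable this strip has half-width $\pi/\Lambda_n$, and it contains the ellipse with $\rho=\rho_n$. Interpolating $\mathcal R$ therefore gives an error of at most $C\rho_n^{-n}\ln n$.

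By Eqn (14), $|\mathcal R-\mathcal R_N|\le Ce^{-y_0N}$. Using $\mathcal R_N$ as the data adds at most $Ce^{-y_0N}\ln n$. For $y>n$ we have $|\mathcal R|\le Ce^{-n/2}\le C\rho_n^{-n}$.

In all cases, $|\hat F-\hat F_{n,N}|\le C\varepsilon_{n,N}e^{-7y}$. Finally $y^\delta/\delta\le y/6+C$, so Eqn (10) gives $e^{-7y}\le Cv^6$. ∎

If only a band $v\ge v_{ini}$ is needed, we can end the interval at $y(v_{ini})$ instead of $n$. The same proof then gives exponential convergence in $n$ as well. The rate is $\operatorname{arsinh}\{\pi/\ln[y(v_{ini})/y_0]\}$, which falls only as $1/\ln\ln(1/v_{ini})$ for light systems.

### C. Comparison With Chebyshev Polynomials In The Velocity.

The normalized flux model of Ref. [7] has the form

$$\Pi(v)\,p(v),\qquad\Pi=\frac{1+B_6v^6\ln(v/v_{lso})}{1-\sqrt3\,v},\qquad B_6=-\frac{1712}{105}.$$

Here $p$ is a polynomial adapted to the band $[v_{ini},v_{lso}]$. We allow it to be the best possible polynomial of degree $n$ for each band. Let $\mathcal E_n$ be the resulting uniform error against $\hat F$, maximized over $v_{ini}>0$.

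**Proposition 1.** *The error $\mathcal E_n$ is not $O(n^{-17})$.*

*Proof.* Suppose that it is. The factor $\Pi$ lies between two positive constants. Let $v_{ini}\to0$ and take a convergent subsequence of best polynomials. This gives polynomials $p_n$ within $Cn^{-17}$ of $\hat F/\Pi$ on $(0,v_{lso}]$.

Markov's inequality gives $\|(p_{2n}-p_n)^{(8)}\|_\infty\le Cn^{16}n^{-17}$. Summing over powers of two shows that $\hat F/\Pi$ has eight continuous derivatives at $v=0$.

However, the coefficients of $v^2$ and $v^8\ln v$ in $\hat F$ are $-1247/336$ and $232597/4410$ [2]. Up to $o(v^8)$, the function $\hat F/\Pi$ is therefore a polynomial plus

$$\Big(\frac{232597}{4410}+\frac{1247}{336}B_6\Big)v^8\ln v=-\frac{34261}{4410}\,v^8\ln v .$$

This contradicts Taylor's theorem. ∎

With the same number of coefficients, and $N=n$, Eqn (15) has error $e^{-(\pi-o(1))n/\ln n}$ on all bands at once.

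## V. Fitting Factors.

The template $h_{n,N}$ is Eqn (1) with

$$E'=E_X',\qquad F=\frac{32}5\eta^2v^{10}\big(\hat F_{n,N}+P\big).$$

The energy needs no approximation, since it is elementary. For a noise spectrum $S_h$ and any lower cutoff $f_{low}>0$, the scalar product is

$$\langle g|h\rangle=4\operatorname{Re}\int_{f_{low}}^\infty\frac{\tilde g\,\tilde h^*}{S_h}\,df .$$

The fitting factor $FF$ is the normalized overlap with the fiducial signal $h_X$, maximized over the template parameters.

**Theorem 4.** *For all sufficiently large $n$ and $N$,*

$$1-FF\le\frac C{\eta^2}\,(\ln n)^2\big(\rho_n^{-2n}+e^{-2y_0N}\big).\tag{17}$$

*This holds for every total mass, lower cutoff and noise spectrum for which $0<\langle h_X|h_X\rangle<\infty$. It already holds for the overlap at the true parameters.*

*Proof.* Write $\varepsilon=\varepsilon_{n,N}$. For large $n$ and $N$, Theorem 3 gives $\hat F_{n,N}+P\ge F_*/2$. Since $|E_X'|\le C\eta v$,

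$$\Big|\frac{E_X'}F-\frac{E_X'}{F_X}\Big|\le\frac{C\varepsilon}{\eta\,v^3}.\tag{18}$$

In the phase integral of Eqn (1) we have $|v^3-w^3|\le w^3$. The phase error is therefore at most $C\varepsilon/\eta$ at every frequency. The ratio of the amplitudes is $1+O(\varepsilon)$. Hence

$$|\tilde h_{n,N}-\tilde h_X|\le\Delta\,|\tilde h_X|,\qquad\Delta=C\varepsilon/\eta .\tag{19}$$

This pointwise bound gives $\|h_{n,N}-h_X\|\le\Delta\|h_X\|$ for any noise weight. If $\Delta<1$, the overlap is at least $\sqrt{1-\Delta^2}\ge1-\Delta^2$. If $\Delta\ge1$, the bound is trivial after enlarging $C$. ∎

Solving Eqn (17) for $N$ and $n$ gives the orders quoted in the Introduction.

The phase bound does not rely on the stationary phase approximation. Integrate $dv/dt=-F/ME'$ and $d\phi/dt=2v^3/M$, aligning the signal and the template at the LSO. Let $\tau(v)$ be the time remaining at velocity $v$. Eqn (18) bounds the difference of these times by $CM\varepsilon/(\eta v^2)$. The area between the two monotone curves $v^3(\tau)$ can be computed along either axis. At all earlier times we therefore have

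$$|\phi_{n,N}-\phi_X|\le\frac2M\int_0^{v_{lso}}|\tau_{n,N}-\tau_X|\,3v^2\,dv\le\frac{C\varepsilon}\eta .$$

## VI. Cauchy Convergence, The LSO And Signal-To-Noise Ratios.

The other tests applied in Ref. [7] now follow directly.

By Eqn (19) and the triangle inequality, the mismatch between $h_{n,N}$ and $h_{n',N'}$ is at most $C\eta^{-2}(\varepsilon_{n,N}^2+\varepsilon_{n',N'}^2)$. The family is therefore Cauchy convergent, uniformly in the total mass, and its limit is the fiducial signal.

Every template uses $E_X'$ itself. The LSO predicted by $E'=0$ thus agrees with the fiducial one at all orders.

The recovered signal-to-noise ratio, divided by its optimal value, equals the overlap. Its fractional loss is also bounded by Eqn (17), with no search over the masses.

## VII. Conclusion.

We have constructed adiabatic templates that provably converge to the fiducial waveform built on the exact test-mass flux. The mismatch falls exponentially with the PN order and almost exponentially with the number of Chebyshev terms. Both rates are uniform in the total mass and the noise spectrum. The only input is the ordinary PN series of the total flux. We have also shown that the earlier Chebyshev flux cannot reach this rate, however its polynomial is chosen.

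These are statements about rates of convergence. We have not evaluated $C$ or $c_D$, and the value of $y_0$ that the proof guarantees may be very small. We report no numerical tests, and we do not claim better accuracy at a given low order than calibrated models or the re-summed modes of Ref. [12]. For comparable masses the fiducial signal is itself a model, since it omits unknown $\eta$ dependent terms, horizon absorption and the merger.

A natural next step is to map the largest domain on which Theorem 1 holds. This would fix the best value of $\delta$ and turn Eqn (17) into a numerical guarantee at the PN orders now available.
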